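\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\diag}{diag}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Shatter functions with one polynomial value}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bukh and Goaoc showed that a single value $f(m)$ of a shatter function must be linear in $m$ in order to force a prescribed polynomial growth rate. We prove that a single value polynomial in $m$ still forces every trace to be a signed sum of boundedly many sets from a family of polynomial size, with an exponent independent of $m$. In particular, the largest value of $f(m)$ that forces discrepancy at most $n^{1/4+o(1)}$ is $m^2/2+O(m)$, whereas the largest one that forces quadratic growth is $5m+O(1)$.
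\end{abstract}

\section{Introduction}

Many bounds in geometric discrepancy and range searching use only one feature of the underlying set system, its \emph{shatter function}. For a family $\F$ of subsets of a ground set $X$, and for $Y\subseteq X$, write
\[
\F_{|Y}=\{A\cap Y: A\in\F\},\qquad f_\F(m)=\max\bigl\{|\F_{|Y}| : Y\subseteq X,\ |Y|\le m\bigr\}.
\]
The members of $\F_{|Y}$ are the \emph{traces} of $\F$ on $Y$. A basic example of such a bound concerns the \emph{discrepancy}
\[
\disc_\F(n)=\max_{|Y|\le n}\ \min_{\chi\colon Y\to\{-1,1\}}\ \max_{A\in\F}\ \Bigl|\sum_{x\in A\cap Y}\chi(x)\Bigr|.
\]
Matou\v{s}ek~\cite{Mat} proved that if $f_\F(n)=O(n^d)$ with $d>1$, then $\disc_\F(n)=O(n^{1/2-1/(2d)})$.

\bigskip

It is natural to seek conclusions of this kind from a hypothesis on boundedly many points. Put
\[
g_k(m)=\binom m0+\binom m1+\dots+\binom mk .
\]
Sauer's lemma~\cite{Sau} says that $f_\F(k+1)\le g_k(k+1)$ implies $f_\F(n)\le g_k(n)$ for all $n$. Bondy and Hajnal~\cite{Bon} conjectured that $k+1$ can be replaced by any larger $m$, at least when $n$ is large. Bukh and Goaoc~\cite{BG} disproved this. They showed that the largest value $t_k(m)$ of $f_\F(m)$ that forces $f_\F(n)=O(n^k)$ is only $(2^{k+1}-k-1)m+O_k(1)$. Their examples satisfy $f_\F(m)<g_2(m)$ and grow like $n^{\log_2 m-O(1)}$. So, as $m$ increases, the discrepancy exponent that one can deduce from the growth rate tends to the trivial value $1/2$.

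We show that this loss comes from passing through the growth rate. A hypothesis of Bondy--Hajnal type controls the structure and the discrepancy of $\F$, with exponents that do not depend on $m$.

\paragraph{New results.}

Let $u_d(m)$ be the largest integer such that $f_\F(m)\le u_d(m)$ implies $\disc_\F(n)\le n^{1/2-1/(2d)+o(1)}$. In contrast with $t_d(m)$, this threshold is of degree $\Theta(d)$ in $m$.

\begin{theorem}\label{t:threshold}
For all integers $d\ge2$ and $m\ge1$,
\[
g_{\lfloor d/2\rfloor+1}(m)-1\le u_d(m)<g_d(m)+dm .
\]
In particular, $g_2(m)-1\le u_2(m)<g_2(m)+2m$.
\end{theorem}

The upper bound comes from sparse random set systems (Section~\ref{s:random}). The lower bound follows from a decomposition theorem, which is our main result (Section~\ref{s:proof}).

A set $S$ is a \emph{signed sum} of sets $G_1,\dots,G_p$, not necessarily distinct, if the indicator functions satisfy $\one_S=\pm\one_{G_1}\pm\dots\pm\one_{G_p}$ for some choice of signs. A \emph{weight function} is a map $w\colon X\to[0,\infty)$, and the weight of a set is $w(S)=\sum_{x\in S}w(x)$. We call $\F$ \emph{$\ell$-stable} if there is no ordered $\ell$-element set $Y$ all of whose initial segments lie in $\F_{|Y}$, and \emph{stable} if it is $\ell$-stable for some $\ell$.

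\begin{theorem}\label{t:main}
Let $k\ge2$ and $m,t\ge1$ be integers, let $\eps>0$, and put $d=2k-2$. There is a constant $C$ with the following property. Let $\F$ be a set system on a finite set $X$ with
\[ f_\F(m)<g_k(m), \]
let $L\ge1$, and let $w$ be a weight function with $w(X)\le L$. Then there is a family $\cG$ of subsets of $X$ with
\[ \sum_{G\in\cG}w(G)\le CL^{d+\eps} \]
such that every Boolean combination of $t$ members of $\F$ is a signed sum of at most $C$ sets, each of which belongs to $\cG$ or has weight at most $1$.

If $\F$ is also $\ell$-stable, the same holds with $d=k$, and with $C$ depending on $\ell$ as well.
\end{theorem}

Part (a) of the next corollary is a substitute for the Bondy--Hajnal conjecture. Part (b), with $k=\lfloor d/2\rfloor+1$, gives the lower bound in Theorem~\ref{t:threshold}. Recall that the \emph{dual} of $\F$ has ground set $\F$ and one member $\{A\in\F:x\in A\}$ for each $x\in X$.

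\begin{corollary}\label{c:main}
Let $k\ge2$ and $\eps>0$, and suppose that $f_\F(m)<g_k(m)$ for some $m$. Put $d=k$ if $\F$ is stable, and $d=2k-2$ otherwise. Let $Y$ be a set of $n$ points.
\begin{enumerate}
\item[(a)] There is a family of $O(n^{d+\eps})$ subsets of $Y$ such that every member of $\F_{|Y}$ is a signed sum of $O(1)$ of them.
\item[(b)] Both $\F$ and its dual have discrepancy $O(n^{1/2-1/(2d)+\eps})$.
\item[(c)] The incidence matrix of any $n$ members of $\F_{|Y}$ can be multiplied by a vector using $O(n^{2-1/d+\eps})$ additions and subtractions.
\end{enumerate}
\end{corollary}

\begin{proof}
The hypotheses pass to the traces of $\F$ on any finite set, so Theorem~\ref{t:main} applies there. Put $e=d+\eps$. Sets of weight at most $1$ can be dropped from $\cG$, so we may assume $|\cG|\le CL^e$.

For (a), give each point of $Y$ weight $2$. The only subset of $Y$ of weight at most $1$ is then the empty set. For (c), take $L=n^{1/d}$ and give each point weight $L/n$. The members of $\cG$ have total size at most $CnL^{e-1}$. The $n$ signed sums involve at most $Cn$ other sets, each of size at most $n/L$. It suffices to sum the vector over each of these sets and to combine the results.

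For (b), let $H$ be a matrix with $N$ rows. Its factorization norm $\gamma_2(H)$ is the maximum, over unit vectors $u$ and $v$, of the sum of the singular values $\sigma_1\ge\sigma_2\ge\cdots$ of $\diag(u)H\diag(v)$~\cite{LSS}. The discrepancy of $H$ is $O\bigl(\gamma_2(H)\sqrt{\log 2N}\bigr)$~\cite{MNT}.

Let $H$ be any finite submatrix of the incidence matrix of $\F$, with columns indexed by points. Fix $u$, $v$ and $L\ge1$, and take $w(x)=Lv_x^2$. Theorem~\ref{t:main} gives $H=H_1+H_2$, where $H_1$ has rank at most $CL^e$, and each row of $H_2$ is a signed sum of at most $C$ indicators of sets of weight at most $1$. The squared Frobenius norm of $\diag(u)H_2\diag(v)$ is thus at most $C^2/L$, and so
\[
\sum_{j>CL^e}\sigma_j^2\le C^2/L\qquad\text{for every }L\ge1 .
\]
For $j\ge C$, choosing $CL^e=j$ gives $j\sigma_{2j}^2=O(j^{-1/e})$. As $\sigma_1\le1$, we get $\sigma_j=O(j^{-1/2-1/(2e)})$ for all $j$. Hence
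\[
\gamma_2(H)=\gamma_2(H^{\mathsf T})=O\bigl((\operatorname{rank}H)^{1/2-1/(2e)}\bigr).
\]
Both $\F$ and its dual have bounded VC-dimension~\cite{Ass}, so each has $n^{O(1)}$ traces on $n$ points. The matrices of these traces have rank at most $n$, and (b) follows.
\end{proof}

In (b), and hence in Theorem~\ref{t:main}, no number smaller than $k$ can replace $d$ for all $m$ (Section~\ref{s:random}). So the exponent is optimal for $k=2$, and for every $k$ when $\F$ is stable. For general set systems and $k\ge3$ we determine it only up to a factor less than $2$.

\paragraph{Related work.}

Before~\cite{BG}, Cheong, Goaoc and Nicaud~\cite{CGN} gave a linear lower bound on $t_k(m)$. Alon, Moshkovitz and Solomon~\cite{AMS} compared $f_\F(m)$ with $f_\F(n)$ when $m$ is proportional to $n$. The survey~\cite{LMR} describes further results on the number of traces. Discrepancy bounds in terms of the growth rate of the dual shatter function are due to Matou\v{s}ek, Welzl and Wernisch~\cite{MWW}. We know of no earlier superlinear lower bound on $u_d(m)$.

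The results closest in spirit concern Zarankiewicz's problem. Fox, Pach, Sheffer, Suk and Zahl~\cite{FPSSZ} bound the number of edges of a $K_{s,s}$-free graph through its shatter function. Hunter, Milojevi\'c, Sudakov and Tomon~\cite{HMST} obtain such bounds from one forbidden induced subgraph. In our setting large complete bipartite subgraphs are allowed, so there is no bound on the number of incidences, and a decomposition takes its place.

Several known ideas enter the proof. Lemma~\ref{l:thin} is a finite form of an argument with indiscernible sequences, compare~\cite{GH}. Lemma~\ref{l:differences} uses dependent random choice~\cite{AKS}, followed by the combination of the minimax theorem and $\eps$-nets familiar from~\cite{AK,MY}. Lemma~\ref{l:crude} iterates the chaining used in~\cite{Mat}.

\section{Random set systems}\label{s:random}

The following construction limits both the threshold and the exponent in our results.

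\begin{lemma}\label{l:random}
Let $\kappa>1$ be real, let $j=\lfloor\kappa\rfloor$, and let $m\ge1$. There is a stable set system $\F$ with
\[
f_\F(m)\le g_j(m)+\frac{\kappa m}{j+1-\kappa}\qquad\text{and}\qquad \disc_\F(n)=\Omega\bigl(n^{1/2-1/(2\kappa)}\bigr).
\]
\end{lemma}

\begin{proof}
Let $\F_n$ consist of $32n$ independent random subsets of an $n$-element set, each containing every point independently with probability $p=n^{-1/\kappa}$. We check that three properties hold with probability tending to $1$.

First, every set $Y$ of $y\le m$ points meets at most $\kappa y/(j+1-\kappa)$ members in more than $j$ points. Indeed, let $q$ be the least integer exceeding this bound. The expected number of choices of $Y$ and of $q$ such members is $O(n^{y+q}p^{(j+1)q})=o(1)$.

Second, for $s=\lfloor2\kappa\rfloor+1$, no $s$ members have $s$ points in common. This holds because $n^{2s}p^{s^2}=o(1)$.

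Third, the discrepancy is at least $\sqrt{V/8}$, where $V=2np(1-p)$. Fix a coloring $\chi$, and let $Z=\chi(A)-\chi(A')$ for two independent random sets $A$ and $A'$. Then $\mathbb E Z^2=V$ and $\mathbb E Z^4\le V+3V^2\le4V^2$ for large $n$. The Paley--Zygmund inequality gives $\Pr[Z^2\ge V/2]\ge1/16$, so $|\chi(A)|\ge\sqrt{V/8}$ with probability at least $1/32$. The probability that some coloring has smaller discrepancy is therefore at most $2^n(31/32)^{32n}=o(1)$.

For each large $n$ choose $\F_n$ with these properties, on pairwise disjoint ground sets, and let $\F$ be their union. On $m$ points, $\F$ has at most $g_j(m)$ traces of size at most $j$. By the first property it has at most $\kappa m/(j+1-\kappa)$ larger ones. By the second, $\F$ is $2s$-stable. The third gives the discrepancy.
\end{proof}

Take $\kappa>d$ so close to $d$ that $\kappa m/(d+1-\kappa)<dm+1$. Then $f_\F(m)\le g_d(m)+dm$, which proves the upper bound in Theorem~\ref{t:threshold}.

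\begin{remark}
Let $k\ge2$ and $k-1<\kappa<k$. For large $m$, the system of Lemma~\ref{l:random} satisfies $f_\F(m)<g_k(m)$. This is the optimality claimed after Corollary~\ref{c:main}. Moreover, the examples are stable. So if only stable systems are allowed in the definition of $u_d(m)$, then it lies between $g_d(m)-1$ and $g_d(m)+dm$ for every $d\ge2$.
\end{remark}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

From now on $X$ is finite and $\F$ is nonempty. Let $\B_t$ be the family of Boolean combinations of $t$ members of $\F$, with repetitions allowed and $\B_0=\{\emptyset,X\}$. Let
\[ \cU=\{A\setminus B: A,B\in\F\}. \]
For a weight function $w$ and a set $Q$, let $w_Q=w\cdot\one_Q$. A subfamily $\N\subseteq\A$ is \emph{$a$-dense} in $\A$ if for every $A\in\A$ there is $A'\in\N$ with $w(A\mathbin\triangle A')\le a$. We always fix one such $A'$ for each $A$, and call it the \emph{approximant} of $A$.

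The \emph{VC-dimension} of a set system is the largest size of a set all of whose subsets are traces. We use three standard facts about a system $\A$ of VC-dimension at most $D$. The implied constants in them depend only on $D$.
\begin{enumerate}
\item[(F1)] The dual of $\A$ has VC-dimension less than $2^{D+1}$~\cite{Ass}. By Sauer's lemma, the Boolean combinations of $t$ members of $\A$ have VC-dimension bounded in terms of $D$ and $t$.
\item[(F2)] If $w(X)\le L$ and $0<a\le L$, then $\A$ has an $a$-dense subfamily of size $O((L/a)^D)$~\cite{Hau}.
\item[(F3)] For every probability measure on the ground set and every $0<\delta\le1/2$, some set of $O(\delta^{-1}\log\delta^{-1})$ points meets all members of $\A$ of measure at least $\delta$~\cite{HW}.
\end{enumerate}

We first turn the hypothesis into a forbidden trace for $\cU$. We deduce that each member of $\cU$, and then of $\B_t$, is almost covered by boundedly many sets from a small subfamily. Finally we convert these covers into signed sums.

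\subsection{Thin set systems and shatter functions}

For integers $M>d\ge1$, call $\F$ \emph{$(d,M)$-thin} if there is no $M$-element set $Z$ such that $\cU_{|Z}$ contains all $d$-element subsets of $Z$. To deduce thinness from the hypothesis of Theorem~\ref{t:main}, we need to count certain binary words.

\begin{lemma}\label{l:words}
Let $a_0,\dots,a_d\in\{0,1\}$, and suppose that $(a_{i-1},a_i)\ne(1,1)$ for at least $k$ indices $i\in\{1,\dots,d\}$. Let $W(a_0,\dots,a_d)$ be the set of words
\[
a_0^{n_0}\,1^{e_1}\,a_1^{n_1}\cdots1^{e_d}\,a_d^{n_d},\qquad n_i\ge0,\quad e_i\in\{0,1\},
\]
where exponents denote repetition. Then $W(a_0,\dots,a_d)$ contains at least $g_k(m)$ words of length $m$.
\end{lemma}

\begin{proof}
We use induction on $d+m$. The statement is clear if $k=0$ or $m=0$. Otherwise $d\ge1$, and we put $W=W(a_0,\dots,a_d)$ and $W'=W(a_1,\dots,a_d)$. If $a_0=a_1=1$, apply the induction hypothesis to $W'\subseteq W$.

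If not, then $W$ contains every word consisting of the letter $a_0$ followed by a word of $W$. It also contains every word consisting of the letter $1-a_0$ followed by a word of $W'$, because $1-a_0$ equals $1$ or $a_1$. This gives at least $g_k(m-1)+g_{k-1}(m-1)=g_k(m)$ words of length $m$.
\end{proof}

\begin{lemma}\label{l:thin}
Let $k\ge2$ and $f_\F(m)<g_k(m)$. Then $\F$ is $(2k-2,M)$-thin for some $M=M(k,m)$. If $\F$ is also $\ell$-stable, then it is $(k,M)$-thin for some $M=M(k,m,\ell)$.
\end{lemma}

\begin{proof}
Let $d=2k-2$ in the first case and $d=k$ in the second. Suppose that $Z$ is a large set, and that every $d$-element $I\subseteq Z$ equals $(A_I\setminus B_I)\cap Z$ for some $A_I,B_I\in\F$. Order $Z$. Color each subset $J=\{z_0<\dots<z_d\}$ of $Z$ by recording, for every $i$, whether $z_i\in A_{J\setminus\{z_i\}}$ and whether $z_i\in B_{J\setminus\{z_i\}}$.

By Ramsey's theorem we may pass to a subset, still large and still called $Z$, on which this coloring is constant. We obtain bits $a_0,\dots,a_d$ and $b_0,\dots,b_d$ with the following property. If $z\in Z\setminus I$ is larger than exactly $i$ elements of $I$, then
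\[ \one_{A_I}(z)=a_i\qquad\text{and}\qquad\one_{B_I}(z)=b_i. \]
Since $z\notin A_I\setminus B_I$, we have $(a_i,b_i)\ne(1,0)$ for all $i$.

Call $Y\subseteq Z$ \emph{spaced} if at least $d$ elements of $Z$ lie before its first point, after its last point, and between any two of its points. Identify subsets of a spaced set $Y$ with binary words. Every word of length $|Y|$ in $W(a_0,\dots,a_d)$ is the trace of some $A_I$. Indeed, if $e_i=1$, take as the $i$th element of $I$ the point of $Y$ carrying the corresponding letter. If $e_i=0$, take a point of $Z\setminus Y$ in the corresponding gap. Likewise, every word of length $|Y|$ in $W(1-b_0,\dots,1-b_d)$ is the trace of some $X\setminus B_I$. Put
\[
P=\{i: a_{i-1}=a_i=1\},\qquad P'=\{i: b_{i-1}=b_i=0\}.
\]
As $f_\F(m)<g_k(m)$, Lemma~\ref{l:words}, applied on a spaced set of $m$ points, shows that
\begin{equation}\label{e:P}
|P|\ge d-k+1\qquad\text{and}\qquad|P'|\ge d-k+1 .
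\end{equation}

In particular, $P$ and $P'$ are nonempty subsets of $\{1,\dots,d\}$. Because $(a_i,b_i)\ne(1,0)$, an element of $P$ and an element of $P'$ differ by at least $2$. Hence $|P|+|P'|\le d-1$. For $d=2k-2$ this contradicts~\eqref{e:P}.

In the stable case, note that $a_i=1$ for $i\in P$ and $a_i=0$ for $i\in P'$. So $a_{i-1}\ne a_i$ for some $i$. On a spaced set of $\ell$ points, the words $a_{i-1}^{\,r}a_i^{\,\ell-r}$ give all initial segments, either in the order of $Z$ or in the reverse order. This contradicts $\ell$-stability.
\end{proof}

In the rest of the proof we assume only that $\F$ is $(d,M)$-thin. Its VC-dimension is then less than $M$. Constants may depend on $d$, $M$, $t$, $\eps$ and on the parameters $e$, $h$, $i$ below. They never depend on $X$, $\F$, the weight function, or the quantities $L$, $a$, $\rho$.

\subsection{Covering differences}

Let $e>0$ and let $C$ be a positive integer. A family $\mathcal T$ is \emph{$e$-coverable with constant $C$} if the following holds for every subfamily $\A\subseteq\mathcal T$, every weight function $w$, and all $L\ge a>0$ with $w(X)\le L$. There is $\D\subseteq\A$ with $|\D|\le C(L/a)^e$ such that every member of $\A$ is covered by at most $C$ members of $\D$, apart from a set of weight at most $a$. This property passes to subfamilies of $\mathcal T$.

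\begin{lemma}\label{l:differences}
For every $e>d$, the family $\cU$ is $e$-coverable with constant $O(1)$.
\end{lemma}

\begin{proof}
Rescale so that $a=2$, and hence $L\ge2$. By (F1) and (F2), the given subfamily has a $1$-dense subfamily $\A_0$ of size $L^{O(1)}$. It suffices to cover the members of $\A_0$ up to weight $1$, and we may discard those of weight at most $1$. We show that every nonempty $\A\subseteq\A_0$ has a subfamily $\D$ of size $O(L^d\log L)$ that provides covers of bounded size for at least half of the members of $\A$. Repeating this $O(\log L)$ times proves the lemma.

Put $c=M^{-d-2}$. A probability measure $\mu$ is \emph{admissible} for $U\in\A$ if it is supported on $U$ and $\mu(x)\le w(x)$ for all $x$. Such measures exist because $w(U)>1$. For $\mathbf x\in X^d$, let $p(\mathbf x)$ be the proportion of members of $\A$ that contain all entries of $\mathbf x$. Call $\mathbf x$ \emph{rare} if $p(\mathbf x)<c/(2L^d)$, and let $R$ be the set of rare tuples. For any choice of admissible measures $\mu_U$, the product measures $\mu_U^d$ satisfy
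\[
\frac1{|\A|}\sum_{U\in\A}\mu_U^d(R)\le\sum_{\mathbf x\in R}p(\mathbf x)\,w(x_1)\cdots w(x_d)\le\frac c2 .
\]
Hence at least half of the sets $U\in\A$ are \emph{good}, in the sense that $\mu^d(R)\le c$ for every $\mu$ admissible for $U$.

The sets $\{U\in\A:x_1,\dots,x_d\in U\}$ form a system of bounded VC-dimension on $\A$, by (F1). So (F3) gives $\D\subseteq\A$ of size $O(L^d\log L)$ such that every tuple $\mathbf x\notin R$ is contained in some $D(\mathbf x)\in\D$. Fix a good set $U$. We claim that
\begin{equation}\label{e:catch}
\max_{D\in\D}\mu(D)\ge c\qquad\text{for every $\mu$ admissible for $U$.}
\end{equation}
Suppose that this fails for $\mu$, and sample $z_1,\dots,z_M$ independently from $\mu$. For a $d$-element set $I\subset\{1,\dots,M\}$, the tuple $\mathbf z_I=(z_i)_{i\in I}$ is rare with probability at most $c$. Given any value of $\mathbf z_I$ that is not rare, $D(\mathbf z_I)$ contains one of the other $M-d$ sample points with probability at most $(M-d)c$. Since $\binom Md(M-d+1)c<1$, there is an outcome in which, for every $I$, the set $D(\mathbf z_I)$ is defined and contains $z_i$ exactly when $i\in I$. As $1\le d<M$, the points $z_i$ are then distinct. This contradicts thinness and proves~\eqref{e:catch}.

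The measures admissible for $U$ form a compact convex set. By~\eqref{e:catch} and the minimax theorem, there is a probability measure $\pi$ on $\D$ such that
\[
\sum_x\mu(x)\,\pi\{D:x\in D\}\ge c
\]
for all of them. Let $S$ be the set of $x\in U$ with $\pi\{D:x\in D\}<c$. If $w(S)\ge1$, then $w_S/w(S)$ is admissible and violates the last inequality. So $w(S)<1$. Finally, (F3) applied to the dual of $\D$, with the measure $\pi$ and $\delta=c$, gives $O(1)$ members of $\D$ that cover $U\setminus S$.
\end{proof}

\subsection{Covering Boolean combinations}

A very precise cover needs a large family $\D$, whose members may be much heavier than the error $a$. Applying coverability at several precisions gives a cover in which heavy sets come from small families.

\begin{lemma}\label{l:cells}
Let $\A\subseteq\B_t$ be $e$-coverable with constant $C$. Let $i>h\ge1$ be integers, let $\rho\ge1$, and put $e'=(1+1/h)e$. Suppose that $w(X)\le\rho^i$ and that all members of $\A$ have weight at most $\rho^{i-h}$. Then there are families $\Q_0,\dots,\Q_{i-h}\subseteq\B_{(C+1)t}$, whose members we call \emph{cells}, such that
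\begin{enumerate}
\item[(i)] every cell in $\Q_j$ has weight at most $\rho^j$;
\item[(ii)] $|\Q_j|\le C\rho^{(i-j)e'}$ for $1\le j\le i-h$;
\item[(iii)] every member of $\A$ is contained in a union of at most $(C+1)^{i}$ cells.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $r=i-h$ and $\A_0=\A$. For $j=0,\dots,r-1$, let $\A_{j+1}\subseteq\A_j$ be the family given by coverability with $L=\rho^i$ and $a=\rho^j$. For each $A\in\A_j$, choose at most $C$ members of $\A_{j+1}$ that cover $A$ up to weight $\rho^j$, and put the uncovered part of $A$ into $\Q_j$. Finally let $\Q_r=\A_r$.

Property (i) is immediate. For $1\le j\le r$ we have
\[ |\Q_j|\le|\A_j|\le C\rho^{(i-j+1)e}\le C\rho^{(i-j)e'}, \]
since $i-j\ge h$. For $j<r$, each member of $\A_j$ is covered by one cell and at most $C$ members of $\A_{j+1}$. So each member of $\A$ is covered by at most $1+C+\dots+C^r\le(C+1)^i$ cells.
\end{proof}

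Boolean combinations of a $(d,M)$-thin system need not be $(d,M')$-thin for any $M'$. They do, however, inherit the conclusion of Lemma~\ref{l:differences} with the same exponent.

\begin{lemma}\label{l:boolean}
For every $t\ge1$ and $\eps>0$, the family $\B_t$ is $(d+\eps)$-coverable with constant $O(1)$.
\end{lemma}

\begin{proof}
Choose $e>d$ and an integer $h\ge1$ such that $e'=(1+1/h)e\le d+\eps/2$. Fix $\A\subseteq\B_t$. We prove the following by induction on $i\ge0$.
\begin{quote}
There is a constant $C_i\ge1$ such that, whenever $\rho\ge1$ and $w(X)\le\rho^i$, there is $\D\subseteq\A$ with $|\D|\le C_i\rho^{hMt+ie'}$ for which every member of $\A$ is covered by at most $C_i$ members of $\D$ up to weight $C_i$.
\end{quote}

By (F2), $\F$ has a $\frac12\rho^{i-h}$-dense subfamily of size $O(\rho^{hM})$. Write each $T\in\A$ as $\phi(A_1,\dots,A_t)$, where $\phi$ is a Boolean function and $A_1,\dots,A_t\in\F$. Group the members of $\A$ according to $\phi$ and to the approximants of $A_1,\dots,A_t$. Put one representative of each of the $O(\rho^{hMt})$ groups into $\D$. If $T'=\phi(A_1',\dots,A_t')$ represents the group of $T$, then
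\[
T\setminus T'\subseteq\bigcup_{l=1}^t\bigl((A_l\setminus A_l')\cup(A_l'\setminus A_l)\bigr).
\]
This is a union of $2t$ members of $\cU$, each of weight at most $\rho^{i-h}$. If $i\le h$ we are done.

Let $i>h$. By Lemma~\ref{l:differences}, we can apply Lemma~\ref{l:cells} to the members of $\cU$ of weight at most $\rho^{i-h}$. Every set $T\setminus T'$ is then covered by $O(1)$ cells. The cells in $\Q_0$ have weight at most $1$, and we leave them uncovered. For each $Q\in\Q_j$ with $j\ge1$, apply the induction hypothesis for $j$ to the weight function $w_Q$, and add the resulting subfamily of $\A$ to $\D$. At most $C_j$ of its members cover $T\cap Q$ up to weight $C_j$. Thus $O(1)$ members of $\D$ cover $T$ up to weight $O(1)$. The number of sets added is
\[
\sum_{j=1}^{i-h}O\bigl(\rho^{(i-j)e'}\cdot\rho^{hMt+je'}\bigr)=O\bigl(\rho^{hMt+ie'}\bigr),
\]
which completes the induction.

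Now fix an integer $s\ge2hMt/\eps$. Given $w$, $L$ and $a$, rescale so that $a=C_s$, and take $i=s$ and $\rho=L^{1/s}$. We obtain $|\D|\le C_sL^{d+\eps}=O((L/a)^{d+\eps})$.
\end{proof}

\subsection{Wrapping up}

To turn a cover into a signed sum we make its members disjoint, and this increases $t$ at every step of the recursion. We therefore need a preliminary decomposition whose exponent may be large, but does not depend on $t$.

\begin{lemma}\label{l:crude}
Let $t\ge1$, $L\ge a>0$ and $w(X)\le L$. There is a family $\cG$ of $O((L/a)^{2M})$ sets such that every member of $\B_t$ is a signed sum of $O(1)$ members of $\B_{2t}$, each of which belongs to $\cG$ or has weight at most $a$.
\end{lemma}

\begin{proof}
Rescale so that $a=1$, and put $\rho=L^{1/t}$. Expanding its indicator function shows that a member of $\B_t$ is a signed sum of at most $3^t$ intersections of at most $t$ members of $\F$. Here the empty intersection is $X$. So it suffices to prove the following for all integers $0\le u,i\le t$, and to use it with $i=t$.
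\begin{quote}
If $w(X)\le\rho^i$, there is a family $\cG$ of $O(\rho^{(i+u)M})$ sets such that every intersection of $u$ members of $\F$ is a signed sum of $O(1)$ members of $\B_{2u}$, each of which belongs to $\cG$ or has weight at most $1$.
\end{quote}

We use induction on $u$, taking $\cG=\{X\}$ for $u=0$. Let $u\ge1$. Put $\N_0=\F$, and for $j=0,\dots,i$ let $\N_{j+1}$ be a $\rho^j$-dense subfamily of $\N_j$ of size $O(\rho^{(i-j)M})$. For $A\in\F$, let $A^0=A$ and let $A^{j+1}\in\N_{j+1}$ be the approximant of $A^j$. Then
\[
\one_A=\one_{A^{i+1}}+\sum_{j=0}^{i}\bigl(\one_{A^j\setminus A^{j+1}}-\one_{A^{j+1}\setminus A^j}\bigr).
\]
Call the two sets in the $j$th summand \emph{pieces of level $j$}, and call $A^{i+1}$ a piece of level $i$. A piece of level $j$ lies in $\B_2$ and has weight at most $\rho^j$. For $j\ge1$ there are $O(\rho^{(i-j+1)M})$ pieces of level $j$ in all, because $A^j$ determines $A^{j+1}$.

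Consider a set $A\cap R$, where $R$ is an intersection of $u-1$ members of $\F$. It is a signed sum of the sets $P\cap R$ over the pieces $P$ of $A$. If $P$ has level $0$, then $P\cap R$ lies in $\B_{2u}$ and has weight at most $1$. For each piece $P$ of level $j\ge1$, apply the induction hypothesis to $w_P$, with $u-1$ and $j$. Intersect all the resulting sets with $P$. This represents every $P\cap R$ as required, and contributes $O(\rho^{(j+u-1)M})$ sets to $\cG$. Multiplying by the number of pieces gives $O(\rho^{(i+u)M})$ sets for each level.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Lemma~\ref{l:thin}, $\F$ is $(d,M)$-thin for the value of $d$ in the theorem, with $M$ depending only on $k$, $m$ and, in the stable case, $\ell$. Choose $e>d$ and an integer $h\ge1$ such that $e'=(1+1/h)e\le d+\eps/2$. We prove the following by induction on $i\ge0$, for all $t\ge1$ simultaneously.
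\begin{quote}
There is a constant $C_{i,t}$ such that, whenever $\rho\ge1$ and $w(X)\le\rho^i$, there is a family $\cG$ with
\[ \sum_{G\in\cG}w(G)\le C_{i,t}\,\rho^{2hM+ie'} \]
for which every member of $\B_t$ is a signed sum of at most $C_{i,t}$ sets, each of which belongs to $\cG$ or has weight at most $1$.
\end{quote}
The theorem follows on taking $i=\lceil4hM/\eps\rceil$ and $\rho=L^{1/i}$.

Apply Lemma~\ref{l:crude} with $L=\rho^i$ and $a=\rho^{i-h}$, and put the resulting $O(\rho^{2hM})$ sets into $\cG$. Their total weight is $O(\rho^{2hM+i})$, which is within the bound because $e'\ge1$. It remains to represent the members of
\[
\A=\{S\in\B_{2t}: w(S)\le\rho^{i-h}\}.
\]
If $i\le h$, they have weight at most $1$ and there is nothing to do.

Let $i>h$. By Lemma~\ref{l:boolean}, $\A$ is $e$-coverable with constant $O(1)$, so Lemma~\ref{l:cells} provides families of cells $\Q_0,\dots,\Q_{i-h}$. Cover a set $S\in\A$ by cells $Q_1,\dots,Q_p$, where $p=O(1)$. Then
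\[
\one_S=\sum_{l=1}^p\one_{Q_l\cap S_l},\qquad\text{where}\quad S_l=S\setminus(Q_1\cup\dots\cup Q_{l-1}).
\]
All the sets $S_l$ belong to $\B_{t'}$, for some $t'$ depending only on $i$, $t$, $d$, $M$ and $\eps$. If $Q_l\in\Q_0$, then $Q_l\cap S_l$ has weight at most $1$.

For each cell $Q\in\Q_j$ with $j\ge1$, apply the induction hypothesis for $j$ and $t'$ to the weight function $w_Q$. Let $\cG_Q$ be the resulting family, and add the sets $G\cap Q$ with $G\in\cG_Q$ to $\cG$. Note that $w(G\cap Q)=w_Q(G)$ for every set $G$. So for every $T\in\B_{t'}$, the set $Q\cap T$ is a signed sum of at most $C_{j,t'}$ sets, each of which belongs to $\cG$ or has weight at most $1$. This represents every remaining $Q_l\cap S_l$, and hence $S$, as required. The total weight added to $\cG$ is at most
\[
\sum_{j=1}^{i-h}|\Q_j|\cdot C_{j,t'}\,\rho^{2hM+je'}=O\bigl(\rho^{2hM+ie'}\bigr),
\]
and the induction is complete.
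\end{proof}

\begin{remark}
The gap between $k$ and $2k-2$ arises only in Lemma~\ref{l:thin}. We do not know whether Theorem~\ref{t:main} holds with $d=k$ for all set systems when $k\ge3$.
\end{remark}

\begin{thebibliography}{FPSSZ17}

\bibitem[AK92]{AK} N.~Alon and D.~J. Kleitman. Piercing convex sets and the Hadwiger--Debrunner $(p,q)$-problem. \emph{Adv. Math.} 96, 1992.

\bibitem[AKS03]{AKS} N.~Alon, M.~Krivelevich, and B.~Sudakov. Tur\'an numbers of bipartite graphs and related Ramsey-type questions. \emph{Combin. Probab. Comput.} 12, 2003.

\bibitem[AMS19]{AMS} N.~Alon, G.~Moshkovitz, and N.~Solomon. Traces of hypergraphs. \emph{J. London Math. Soc.} 100, 2019. arXiv:1804.10717.

\bibitem[Ass83]{Ass} P.~Assouad. Densit\'e et dimension. \emph{Ann. Inst. Fourier} 33, 1983.

\bibitem[BG19]{BG} B.~Bukh and X.~Goaoc. Shatter functions with polynomial growth rates. \emph{SIAM J. Discrete Math.} 33, 2019. arXiv:1701.06632.

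\bibitem[Bon72]{Bon} J.~A. Bondy. Induced subsets. \emph{J. Combin. Theory Ser. B} 12, 1972.

\bibitem[CGN13]{CGN} O.~Cheong, X.~Goaoc, and C.~Nicaud. Set systems and families of permutations with small traces. \emph{European J. Combin.} 34, 2013.

\bibitem[FPSSZ17]{FPSSZ} J.~Fox, J.~Pach, A.~Sheffer, A.~Suk, and J.~Zahl. A semi-algebraic version of Zarankiewicz's problem. \emph{J. Eur. Math. Soc.} 19, 2017.

\bibitem[GH14]{GH} V.~Guingona and C.~D. Hill. On Vapnik--Chervonenkis density over indiscernible sequences. \emph{Math. Log. Q.} 60, 2014.

\bibitem[Hau95]{Hau} D.~Haussler. Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension. \emph{J. Combin. Theory Ser. A} 69, 1995.

\bibitem[HMST25]{HMST} Z.~Hunter, A.~Milojevi\'c, B.~Sudakov, and I.~Tomon. K\H{o}v\'ari--S\'os--Tur\'an theorem for hereditary families. \emph{J. Combin. Theory Ser. B} 172, 2025.

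\bibitem[HW87]{HW} D.~Haussler and E.~Welzl. $\eps$-nets and simplex range queries. \emph{Discrete Comput. Geom.} 2, 1987.

\bibitem[LMR25]{LMR} M.~Li, J.~Ma, and M.~Rong. Recent advances in arrow relations and traces of sets. arXiv:2507.23375, 2025.

\bibitem[LS\v{S}08]{LSS} T.~Lee, A.~Shraibman, and R.~\v{S}palek. A direct product theorem for discrepancy. In \emph{Proc. 23rd IEEE Conference on Computational Complexity}, 2008.

\bibitem[Mat95]{Mat} J.~Matou\v{s}ek. Tight upper bounds for the discrepancy of half-spaces. \emph{Discrete Comput. Geom.} 13, 1995.

\bibitem[MNT20]{MNT} J.~Matou\v{s}ek, A.~Nikolov, and K.~Talwar. Factorization norms and hereditary discrepancy. \emph{Int. Math. Res. Not.}, 2020.

\bibitem[MWW93]{MWW} J.~Matou\v{s}ek, E.~Welzl, and L.~Wernisch. Discrepancy and approximations for bounded VC-dimension. \emph{Combinatorica} 13, 1993.

\bibitem[MY16]{MY} S.~Moran and A.~Yehudayoff. Sample compression schemes for VC classes. \emph{J. ACM} 63, 2016.

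\bibitem[Sau72]{Sau} N.~Sauer. On the density of families of sets. \emph{J. Combin. Theory Ser. A} 13, 1972.

\end{thebibliography}
\end{document}
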